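\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\title{One reduction for ternary permutation constraints on multiple linear orders or phylogenetic trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a subset $\Pi$ of the symmetric group $S_3$, the problem $k$-$\Pi$ takes a set of ordered triples and asks for $k$ linear orders such that every triple appears in at least one of them in a pattern from $\Pi$. Van Iersel, Kelk, Leki\'c and Linz determined the complexity of all these problems for $k=2$, and proved that the related problems 3-{\sc Caterpillar Compatibility} and 3-{\sc Tree Compatibility} from phylogenetics are NP-complete. Their proof consists of eight reductions and four gadgets verified by computer. We obtain all of these hardness results from a single reduction, which rests on two short pigeonhole lemmas and needs no computation. The same proof works for every $k\geq 2$. It therefore also confirms their conjecture on $k$-$\Pi$, as well as the conjecture of Linz, St.~John and Semple that $k$-{\sc Tree Compatibility} is NP-complete for every $k\geq 2$.
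\end{abstract}

\section{Introduction}

Every set $\Pi\subseteq S_3$ defines a \emph{ternary permutation} constraint satisfaction problem (CSP). The input is a list of ordered triples of variables, and the task is to arrange the variables in a line so that each triple follows one of the patterns in $\Pi$. For instance, $\Pi=\{123,321\}$ asks that $b$ lies between $a$ and $c$ for each given triple $(a,b,c)$. Up to symmetry there are 11 nontrivial choices of $\Pi$, and their complexity is classified in \cite{guttmann}.

Van Iersel, Kelk, Leki\'c and Linz \cite{source} introduced the problem $k$-$\Pi$, in which $k$ linear orders share the work and a triple only has to be satisfied by one of them. Their main result is that, for $k=2$, six of the 11 problems are NP-complete and the other five are trivial (see Table~\ref{tab:summary}). Each hard case has its own reduction, and three of the six depend on gadgets whose solutions are shown to be unique by exhaustive search.

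The motivation comes from phylogenetics, where $k$-{\sc Tree Compatibility} asks whether $k$ evolutionary trees can account for a given set of rooted triplets. This is solvable in polynomial time for $k=1$ \cite{aho}. Linz, St.~John and Semple \cite{linz} proved NP-completeness for $k=2$ and conjectured it for all larger $k$. The case $k=3$ is settled in \cite{source}, first for caterpillars and then for all trees, by two more reductions and a fourth computer search. It is also conjectured there that the six hard problems stay hard for every $k\geq 2$. We are not aware of another proof of the classification, or of an earlier proof of either conjecture.

In this article we treat all of these problems, and all $k\geq2$, at once. The starting point is that each hard problem lies between two extremes. The strictest way to read a constraint $(a,b,c)$ is ``$a,b,c$ appear in this order'', and the most lenient is ``$a$ is not between $b$ and $c$''. We give a reduction (Theorem~\ref{t:reduction}) whose `yes'-instances are satisfiable under the strictest reading and whose `no'-instances are unsatisfiable even under the most lenient. The classification (Theorem~\ref{t:classification}) and the results on trees (Theorem~\ref{t:trees}) then follow in a few lines each. No gadget needs to have a unique solution. It is enough that, in every solution, \emph{some} variable of the gadget is well behaved, and the pigeonhole principle supplies one. The price is size: our instances are polynomial for fixed $k$, but far larger than those in \cite{source}.

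Several ingredients have earlier sources. We reduce from digraph coloring, which the appendix of \cite{source} already connects to 2-$\Pi_1$. Encoding a vertex by a pair that one of $k$ orders has to put the right way round is in the spirit of Yannakakis's reduction to poset dimension \cite{yannakakis}. Lemma~\ref{l:words} is the folklore Ramsey property of lexicographic powers. Labeling a point by the set of colors on its outgoing pairs, as in Lemma~\ref{l:gadget}, is a classical device for arc colorings \cite{harner}. Finally, Atkins \cite{atkins} studied how many orders or trees are needed to satisfy \emph{all} triples on $n$ points. For that extremal question he grouped the sets $\Pi$ by their middle symbols and compared a tree with its left-to-right leaf order, and we use both ideas.

\begin{table}
\begin{center}
\begin{tabular}{l l c c}
 & patterns & never in the middle & $k$-$\Pi$ for $k\geq 2$\\ \hline
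$\Pi_0$ & 123 & 1, 3 & NPC\\
$\Pi_1$ & 123, 132 & 1 & NPC\\
$\Pi_2$ & 123, 213, 231 & none & P\\
$\Pi_3$ & 123, 231, 312, 321 & none & P\\
$\Pi_4$ & 123, 231 & 1 & NPC\\
$\Pi_5$ & 123, 321 & 1, 3 & NPC\\
$\Pi_6$ & 123, 132, 231 & 1 & NPC\\
$\Pi_7$ & 123, 231, 312 & none & P\\
$\Pi_8$ & $S_3\setminus\{123,231\}$ & none & P\\
$\Pi_9$ & $S_3\setminus\{123,321\}$ & 2 & NPC\\
$\Pi_{10}$ & $S_3\setminus\{123\}$ & none & P
\end{tabular}
\caption{The 11 problems, numbered as in \cite{source}. The last column is due to \cite{source} for $k=2$, and is proved for all $k\geq2$ in Theorem~\ref{t:classification}.}
\label{tab:summary}
\end{center}
\end{table}

\section{Preliminaries}

Throughout, $k\geq 2$ is a fixed integer and $[k]=\{1,\ldots,k\}$. Solutions may repeat an order or a tree, so ``$k$'' and ``at most $k$'' are interchangeable. All decision problems below clearly belong to NP.

\subsection{Ternary permutation constraint satisfaction problems}

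A \emph{constraint} on a finite set $V$ of \emph{variables} is an ordered triple $(v_1,v_2,v_3)$ of distinct elements of $V$. A linear order \emph{$\Pi$-satisfies} it if the three variables appear in the order $v_{\pi(1)},v_{\pi(2)},v_{\pi(3)}$ for some $\pi\in\Pi$. In particular, with $\Pi_0=\{123\}$, a constraint is $\Pi_0$-satisfied when it is increasing.

\medskip
\noindent $k$-$\Pi$\\
{\bf Instance.} A finite set $V$ and a set $\cC$ of constraints on $V$.\\
{\bf Question.} Are there $k$ linear orders on $V$ such that every member of $\cC$ is $\Pi$-satisfied by at least one of them?
\medskip

We call a `yes'-instance \emph{$k$-$\Pi$-satisfiable}. Next, let $\alpha_1,\ldots,\alpha_k$ be linear orders on $V$. They \emph{weakly satisfy} the constraint $(a,b,c)$ if, in at least one of them, $a$ does not lie between $b$ and $c$. An instance is \emph{weakly satisfiable} if some $k$ orders weakly satisfy all of its constraints.

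For distinct $a,b\in V$, the \emph{sign vector} $\sigma(a,b)\in\{+1,-1\}^k$ has $j$th entry $+1$ precisely if $a$ precedes $b$ in $\alpha_j$. Thus $\sigma(b,a)=-\sigma(a,b)$, and
\begin{equation}\label{e:weak}
(a,b,c)\text{ is weakly satisfied}\quad\Longleftrightarrow\quad \sigma(a,b)\neq-\sigma(a,c).
\end{equation}
We write $\one$ for the vector $(+1,\ldots,+1)$. Lastly, $S^n$ is the set of words of length $n$ over an alphabet $S$. A linear order on $S$ induces the \emph{lexicographic} order on $S^n$, which compares two words at the first position where they differ.

\subsection{Phylogenetics background}

A \emph{phylogenetic tree} on $V$ is a rooted binary tree whose leaves are labeled bijectively by $V$. It is a \emph{caterpillar} if its internal vertices form a path starting at the root. A tree \emph{displays} the \emph{triplet} $bc|a$ if $a$ is not a descendant of the lowest common ancestor of $b$ and $c$.

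\medskip
\noindent $k$-{\sc Tree Compatibility}\\
{\bf Instance.} A finite set $V$ and a set $\cR$ of triplets on $V$.\\
{\bf Question.} Are there $k$ phylogenetic trees on $V$ such that every member of $\cR$ is displayed by at least one of them?
\medskip

Requiring the trees to be caterpillars gives $k$-{\sc Caterpillar Compatibility}.

\subsection{A note on digraph coloring}\label{sec:dicolor}

A digraph is \emph{$k$-dicolorable} if its vertices can be colored with $k$ colors so that no directed cycle is monochromatic. Deciding this is NP-complete for every $k\geq2$; the case $k=2$ is due to Bokal et al.\ \cite{bokal}. We recall a standard argument, which uses only the NP-completeness of graph $k$-coloring for $k\geq3$ and of hypergraph 2-coloring \cite{garey}.

For $k\geq 3$, turn each edge of a graph into a directed 2-cycle. For $k=2$, take a hypergraph with edges of size at least two. For each edge $e$, add a directed cycle on new vertices $(e,v)$, $v\in e$, and join $(e,v)$ to $v$ by a directed 2-cycle. The 2-cycles force $(e,v)$ and $v$ to have opposite colors. Given this, there is a monochromatic directed cycle if and only if some edge $e$ is monochromatic.

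\section{Hardness results for any number of linear orders}\label{sec:orders}

We begin with a pigeonhole lemma that will be applied twice.

\begin{lemma}\label{l:words}
Let $S$ be a finite nonempty set, and color $S^n$ with at most $n$ colors. Then there are a word $w$ of length less than $n$ and words $\varphi(s)\in S^n$, one for each $s\in S$, such that $\varphi(s)$ begins with $ws$ and all the words $\varphi(s)$ have the same color.
\end{lemma}

\begin{proof}
Number the colors $1,\ldots,n$ and suppose that the lemma fails. Then every word $w$ of length $j-1$, with $1\leq j\leq n$, can be extended by a letter $s$ such that no member of $S^n$ beginning with $ws$ has color $j$. Starting from the empty word and extending in this way $n$ times, we reach a member of $S^n$ that has no color, a contradiction.
\end{proof}

We now define the gadget, which depends on $k$ alone. Let $Q$ be the set of all subsets of $[k]$. For each $i\in[k]$, order $Q$ by listing first the nonempty sets that avoid $i$, then $\emptyset$, and then the sets that contain $i$. Set
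\[
F=Q^n,\qquad\text{where } n=2^{k2^k},
\]
and let $<_i$ be the lexicographic order on $F$ induced by the $i$th order on $Q$. Let $\cC_F$ consist of all triples $(a,b,c)$ such that $a<_ib<_ic$ for some $i\in[k]$.

The next lemma says that every weak solution of $\cC_F$ has a variable $a$ for which we can prescribe, in all $k$ orders simultaneously, on which side of $a$ another variable lies.

\begin{lemma}\label{l:gadget}
Suppose that $k$ linear orders on a set $V\supseteq F$ weakly satisfy all constraints in $\cC_F$. Then there are $a,d\in F$, with $a<_id$ for all $i$, that have the following property. If $z\in V\setminus F$, and $(a,e,z)$ is weakly satisfied for every $e\in F$ with $a<_ie$ for some $i$, then $\sigma(a,z)=\sigma(a,d)$.
\end{lemma}

\begin{proof}
For $b\in F$ and $i\in[k]$, let
\[
A_i(b)=\{\sigma(b,c): c\in F,\ b<_ic\}.
\]
This set does not contain two opposite vectors. Indeed, if $b<_ic<_ic'$, then $(b,c,c')\in\cC_F$, so $\sigma(b,c)\neq-\sigma(b,c')$ by \eqref{e:weak}.

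Color each $b\in F$ by the tuple $(A_1(b),\ldots,A_k(b))$. There are at most $n$ colors, so Lemma~\ref{l:words} gives words $\varphi(I)$, for $I\subseteq[k]$, with a common color $(A_1,\ldots,A_k)$. Put $a=\varphi(\emptyset)$ and $d=\varphi([k])$, and for each nonempty $I$ put $s_I=\sigma(a,\varphi(I))$. The words $a$ and $\varphi(I)$ first differ in the letters $\emptyset$ and $I$. Therefore:
\begin{itemize}
\item if $i\in I$, then $a<_i\varphi(I)$, so $s_I\in A_i(a)=A_i$;
\item if $i\notin I$, then $\varphi(I)<_ia$, so $-s_I\in A_i(\varphi(I))=A_i$, and hence $s_I\notin A_i$.
\end{itemize}
Thus $I=\{i: s_I\in A_i\}$, and the $2^k-1$ vectors $s_I$ are distinct. It follows that exactly one vector $t\in\{+1,-1\}^k$ is opposite to none of them.

Now let $e$ be either $d$ or a variable $z$ as in the statement, and let $I$ be nonempty. If $e=d$, then $\sigma(a,e)$ and $s_I$ both lie in $A_i$ for any $i\in I$, so they are not opposite. If $e=z$, then $(a,\varphi(I),z)$ is weakly satisfied, so again they are not opposite. Hence $\sigma(a,d)=t=\sigma(a,z)$.
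\end{proof}

\begin{theorem}\label{t:reduction}
Fix $k\geq2$. From a digraph $D$ one can construct, in polynomial time, an instance $\cI=(V,\cC)$ such that
\begin{itemize}
\item[(a)] if $D$ is $k$-dicolorable, then $\cI$ is $k$-$\Pi_0$-satisfiable;
\item[(b)] if $\cI$ is weakly satisfiable, then $D$ is $k$-dicolorable.
\end{itemize}
\end{theorem}

\begin{proof}
Let $P$ contain two letters $x_v$ and $y_v$ for each vertex $v$ of $D$, and let $m=2^k$. Consider an ordered pair $(p,q)$ of distinct words in $P^m$, and their letters at the first position where they differ. Call $(p,q)$ an \emph{arc pair} if these letters are $(y_u,x_v)$ for an arc $(u,v)$ of $D$, and a \emph{vertex pair} if they are $(x_v,y_v)$ for a vertex $v$ of $D$.

Set $V=P^m\times F$, and write $pa$ for the variable $(p,a)$. So there is one copy of the gadget for each $p\in P^m$. The set $\cC$ consists of the following constraints, where $a,b,c,e$ range over $F$.
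\begin{itemize}
\item[(i)] $(pa,pb,pc)$, for all $p\in P^m$ and $(a,b,c)\in\cC_F$.
\item[(ii)] $(pa,pe,qb)$, whenever $(p,q)$ is an arc pair and $a<_ie$ for \emph{some} $i$.
\item[(iii)] $(pa,pe,qb)$, whenever $(p,q)$ is a vertex pair and $a<_ie$ for \emph{all} $i$.
\end{itemize}
As $m$ and $|F|$ are constants, $\cI$ can be written down in polynomial time.

First, suppose that $D$ is $k$-dicolorable, with color classes $U_1,\ldots,U_k$. For $j\in[k]$, define the $j$th order on $P$ by listing
\begin{itemize}
\item the letters $y_v$ with $v\notin U_j$; then
\item the two letters $x_v,y_v$, for each $v$ in turn along a topological order of $U_j$; and then
\item the letters $x_v$ with $v\notin U_j$.
\end{itemize}
In this order, $y_u$ precedes $x_v$ for every arc $(u,v)$, and $x_v$ precedes $y_v$ for every $v\in U_j$. So, among the $k$ induced lexicographic orders on $P^m$, an arc pair is increasing in all and a vertex pair is increasing in at least one. Let $\alpha_j$ compare variables $pa$ by the word $p$ in the $j$th of these orders, breaking ties by $<_j$. A constraint of type (i) or (ii) is increasing in $\alpha_i$, where $i$ is an index that witnesses its definition. A constraint of type (iii) is increasing in any $\alpha_j$ that puts $p$ before $q$. This proves (a).

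Second, suppose that $\alpha_1,\ldots,\alpha_k$ weakly satisfy all constraints in $\cC$. Because of the constraints (i), Lemma~\ref{l:gadget} applies to each copy $\{p\}\times F$. Let $a_p,d_p\in V$ be the two variables that it provides in this copy. The constraints (ii) together with the lemma, and the constraints (iii) together with \eqref{e:weak}, give
\begin{align}
\sigma(a_p,a_q)&=\sigma(a_p,d_p) &&\text{for every arc pair }(p,q),\label{e:arc}\\
\sigma(a_p,a_q)&\neq-\sigma(a_p,d_p) &&\text{for every vertex pair }(p,q).\label{e:vertex}
\end{align}
Color each $p\in P^m$ by $\sigma(a_p,d_p)$. There are at most $m$ colors, so Lemma~\ref{l:words} gives words $\varphi(s)$, for $s\in P$, with a common color. Reversing $\alpha_j$ negates the $j$th entry of every sign vector and so preserves \eqref{e:arc} and \eqref{e:vertex}. We may therefore assume that the common color is $\one$.

Write $X_v=a_{\varphi(x_v)}$ and $Y_v=a_{\varphi(y_v)}$. For each arc $(u,v)$, the pair $(\varphi(y_u),\varphi(x_v))$ is an arc pair, so \eqref{e:arc} shows that $Y_u$ precedes $X_v$ in \emph{every} order $\alpha_j$. For each vertex $v$, the pair $(\varphi(x_v),\varphi(y_v))$ is a vertex pair, so \eqref{e:vertex} shows that $X_v$ precedes $Y_v$ in \emph{some} order $\alpha_j$. Give $v$ such an index $j$ as its color. If $(u,v)$ is an arc and $u$ has color $j$, then $X_u,Y_u,X_v$ appear in this order in $\alpha_j$. Hence the variables $X_v$ move strictly forward in $\alpha_j$ along any directed path of color $j$, and no directed cycle is monochromatic. This proves (b).
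\end{proof}

The classification is now a matter of looking at middle symbols.

\begin{theorem}\label{t:classification}
Let $k\geq2$ and let $\Pi\subseteq S_3$ be nonempty. If each of $1,2,3$ is the middle symbol of some pattern in $\Pi$, then every instance of $k$-$\Pi$ is a `yes'-instance. Otherwise $k$-$\Pi$ is NP-complete. In particular, $k$-$\Pi_i$ is NP-complete for $i\in\{0,1,4,5,6,9\}$ and trivial for $i\in\{2,3,7,8,10\}$.
\end{theorem}

\begin{proof}
The two patterns with a given middle symbol are reversals of each other. So, in the first case, any linear order and its reversal form a solution, as noted in \cite{source}.

In the second case, we use two symmetries that do not affect the complexity. We may rename the symbols $1,2,3$, by permuting the entries of every constraint, and we may reverse all patterns, by reversing all orders. Rename so that 1 is never a middle symbol. Reverse if necessary so that some pattern starts with 1, and exchange 2 and 3 if necessary so that $123\in\Pi$. Now every $k$-$\Pi_0$-satisfiable instance is $k$-$\Pi$-satisfiable, and every $k$-$\Pi$-satisfiable instance is weakly satisfiable. By Theorem~\ref{t:reduction}, $D$ is $k$-dicolorable if and only if $\cI$ is $k$-$\Pi$-satisfiable, and NP-hardness follows from Section~\ref{sec:dicolor}. The last sentence of the theorem is read off from Table~\ref{tab:summary}.
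\end{proof}

\section{The extension to phylogenetic trees}\label{sec:trees}

Trees also lie between the two extremes. For an instance $\cI=(V,\cC)$, let $\cR(\cI)=\{bc|a:(a,b,c)\in\cC\}$. The first half of the next observation appears in \cite{source}, and the second in \cite{atkins}.

\begin{observation}\label{o:trees}
If $\cI$ is $k$-$\Pi_0$-satisfiable, then some $k$ caterpillars together display $\cR(\cI)$. If some $k$ phylogenetic trees together display $\cR(\cI)$, then $\cI$ is weakly satisfiable.
\end{observation}

\begin{proof}
Given a linear order, take the caterpillar whose leaves are attached in that order, starting at the root. It displays $bc|a$ whenever $a$ precedes $b$ and $c$.

Given a tree, draw it in the plane and read its leaves from left to right. The leaves below any vertex are consecutive. If the tree displays $bc|a$, then the leaves below the lowest common ancestor of $b$ and $c$ form an interval that contains $b$ and $c$ but not $a$. So $a$ is not between $b$ and $c$.
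\end{proof}

\begin{theorem}\label{t:trees}
For every $k\geq2$, both $k$-{\sc Caterpillar Compatibility} and $k$-{\sc Tree Compatibility} are NP-complete.
\end{theorem}

\begin{proof}
Map a digraph $D$ to $\cR(\cI)$, where $\cI$ is given by Theorem~\ref{t:reduction}. By that theorem and Observation~\ref{o:trees}, $k$ caterpillars suffice if $D$ is $k$-dicolorable, while $k$ arbitrary trees do not suffice if it is not.
\end{proof}

\section{No fixed number of trees suffices}

Let $\tau(n)$ be the least number of phylogenetic trees on $n$ leaves that together display every triplet on these leaves. It is shown in \cite{source}, by means of agreement subtrees, that $\tau(n)$ tends to infinity. Atkins \cite{atkins} later proved the sharper estimate $\tau(n)=\Theta(\log\log n)$. The qualitative statement is also a by-product of the reduction.

\begin{corollary}
$\tau(n)\to\infty$ as $n\to\infty$.
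\end{corollary}

\begin{proof}
Given $k\geq2$, apply Theorem~\ref{t:reduction} to the complete digraph on $k+1$ vertices, which is not $k$-dicolorable. By Observation~\ref{o:trees}, no $k$ trees on $V$ display $\cR(\cI)$. Additional leaves do not help, since trees can be restricted to $V$. So $\tau(n)>k$ for all $n\geq|V|$.
\end{proof}

\section{Open problems}

For a digraph with $N$ vertices, our instance has $(2N)^{2^k}|F|$ variables, and we have made no attempt to keep the constant $|F|$ small. Is there a reduction with the two properties of Theorem~\ref{t:reduction} whose output has linear size for each fixed $k$? How small can a gadget with the property of Lemma~\ref{l:gadget} be? Finally, our methods do not address the question from \cite{source} of whether $\tau(n)$ can always be attained by caterpillars.

\end{document}
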